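\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Commutator estimates for subalgebras of $W^*$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be an infinite semifinite factor with separable predual. We find all $W^*$-subalgebras $\N\subseteq\M$ such that every derivation from $\N$ into an arbitrary ideal $I\subseteq\M$ is implemented by an element of $I$. This happens exactly when the trace is semifinite on the part of $\N$ without finite-dimensional direct summands and, for some $\gamma$, all but finitely many summands $M_n(\mathbb C)$ of $\N$ have multiplicity at most $\exp\exp(\gamma n)$. These are also the subalgebras which admit a commutator estimate for singular values. For a subfactor of a $II_1$-factor, the analogous property for bimodules of measurable operators is equivalent to finiteness of the Jones index.
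\end{abstract}

\maketitle

\section{Introduction}

Consider a $W^*$-algebra $\M$, a unital $W^*$-subalgebra $\N$ and a two-sided ideal $I\subseteq\M$, not necessarily closed. A derivation $\delta:\N\to I$ is \emph{inner} if $\delta=\delta_a:=[a,\cdot]$ for some $a\in I$. \textit{When is every such derivation inner?} This question goes back to \cite{JP,KW,PR}, and it has been approached from two sides.

One may fix the ideal and let the subalgebra vary. The answer is then affirmative for the compact operators \cite{JP,Po1,PR,BHLS2} and for the Schatten classes and their relatives \cite{Ho,KW,BHLS1,GHXZ}. Huang and Sukochev \cite{HS} showed that the symmetric Banach spaces of $\tau$-compact operators which work for all $C^*$-subalgebras of all semifinite algebras are those with the Levi property. Examples of non-inner derivations appear in \cite{PR,BHLS1,HS}.

Or one may fix the subalgebra and let the ideal vary. Ber and Sukochev \cite{BS1,BS2} proved that $\N=\M$ works for all ideals. Since a general ideal carries no topology, they replaced fixed point arguments by a commutator estimate. Here we solve this second form of the problem for factors of type $I_\infty$ and $II_\infty$ with separable predual. The other factors with separable predual have no nontrivial ideals.

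Let $\tau$ be the trace of $\M$, let $\K$ be the ideal of $\tau$-compact operators and let $\mu(t;x)$ be the singular value function. Every $W^*$-subalgebra can be written as
\[
\N=\N_0\oplus\prod_i\N z_i,\qquad \N z_i\cong M_{n_i}(\mathbb C),
\]
where the $z_i$ are central projections of $\N$ and $\N_0$ has no finite-dimensional direct summand. We call $m_i:=\tau(z_i)/n_i\in(0,\infty]$ the \emph{multiplicity} of $\N z_i$.

\begin{theorem}\label{main}
Let $\M$ be a factor of type $I_\infty$ or $II_\infty$ with separable predual and let $\N\subseteq\M$ be a $W^*$-subalgebra. The following are equivalent.
\begin{enumerate}[label={(\roman*).}]
\item For every ideal $I\subseteq\M$, every derivation $\delta:\N\to I$ is inner.
\item The same holds for every fully symmetric Banach ideal $I\subseteq\K$.
\item There exist $r\in\mathbb N$ and $C\geq1$ such that for every $a\in\K$ there are $b\in\N'\cap\K$ and unitaries $u_1,\dots,u_r\in\N$ with
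\begin{equation}\label{estimate}
\mu(Ct;a-b)\leq C\max_{1\leq j\leq r}\mu(t;[a,u_j])\quad\text{for all }t\geq1.
\end{equation}
\item The trace $\tau$ is semifinite on $\N_0$, and there is $\gamma>0$ such that
\begin{equation}\label{growth}
m_i\leq\exp\exp(\gamma n_i)
\end{equation}
for all but finitely many $i$.
\end{enumerate}
\end{theorem}

Thus the Johnson--Parrott--Popa theorem extends to all operator ideals for the algebra $\prod_n M_n(\mathbb C)$ represented with multiplicities $2^{2^n}$, but not with multiplicities $2^{2^{n^2}}$. It does not extend for any von Neumann algebra on a separable Hilbert space which is not atomic (Corollary \ref{cBH}).

The same methods give a cohomological characterization of subfactors of finite index (Corollary \ref{cindex}). They also show that \eqref{estimate} holds for every $\N$ if the maximum is replaced by the supremum over all unitaries, so that countably generated proper ideals work for all subalgebras (Corollary \ref{call}).

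\section{Preliminaries}

Throughout, $\M$ is a von Neumann algebra with separable predual and a faithful normal semifinite trace $\tau$. On a type $I$ factor we use the standard trace $\Tr$. We write $U(\cdot)$ for the unitary group, $e^x$ for the spectral measure of $x=x^*$, and $\|\cdot\|_p$ for the norm of $L_p(\M,\tau)$.

Let $\rk x$ be the trace of the support of $|x|$, and
\[
\mu(t;x)=\inf\{\|x-y\|:\ \rk y\leq t\},\qquad \K=\{x\in\M:\ \lim_{t\to\infty}\mu(t;x)=0\}.
\]
See \cite{FK} for the basic properties of $\mu$. In particular,
\[
\mu(s+t;x+y)\leq\mu(s;x)+\mu(t;y),
\]
and $\mu(t;x)\leq\lambda$ if and only if $\tau(e^{|x|}(\lambda,\infty))\leq t$. In that case $x$ is the sum of an element of norm at most $\lambda$ and an element of rank at most $t$, both in the von Neumann algebra generated by $x$.

If a bounded sequence $x_n$ tends to $x$ $*$-strongly, then
\begin{equation}\label{lsc}
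\mu(t;x_n)\leq\lambda_n\to\lambda\quad\text{implies}\quad\mu(t;x)\leq\lambda.
\end{equation}
To see this, apply the lower semicontinuity of $\tau$ to $g(|x_n|)$, where $0\leq g\leq1$ is continuous and vanishes near $[0,\lambda]$.

The unitarily invariant norms $\|x\|_{(t)}:=t^{-1}\int_0^t\mu(s;x)\,ds$ satisfy
\begin{equation}\label{kyfan}
t^{-1}|\tau(wx)|\leq\|x\|_{(t)}\leq\min\{\|x\|,\ t^{-1/2}\|x\|_2,\ t^{-1}\|x\|_1\}
\end{equation}
whenever $\|w\|\leq1$ and $\rk w\leq t$. A Banach ideal (or a Banach space of measurable operators) $I$ is \emph{fully symmetric} if the conditions $y\in I$ and $\|x\|_{(t)}\leq\|y\|_{(t)}$ for all $t$ imply $x\in I$ and $\|x\|_I\leq\|y\|_I$.

We use three known results. In the first two, $\M$ is an infinite factor.
\begin{enumerate}[label={(\Alph*)}]
\item (Calkin correspondence \cite{Ca,GI}.) An ideal $I\neq\{0\},\M$ lies in $\K$ and contains all elements of finite rank. If $y\in I$ and $\mu(\cdot;x)\leq\mu(\cdot;y)$, then $x\in I$. Taking finite direct sums, we see that $x\in\M$ belongs to $I$ whenever $\mu(Ct;x)\leq C\max_{j\leq r}\mu(t;y_j)$ for all $t\geq1$, with $y_j\in I$.
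\item (\cite{JP,Po1,PR}; see also \cite{BHLS2}.) Every derivation from a $W^*$-subalgebra of $\M$ into $\K$ is inner.
\item (\cite[Appendix]{MM}.) Let $F:U(n)^r\to\mathbb R$ be $L$-Lipschitz for the $\ell_2$-sum of the Hilbert--Schmidt metrics. With respect to the Haar measure,
\[
\mathbb P(|F-\mathbb EF|\geq s)\leq2\exp(-ns^2/(12L^2)).
\]
\end{enumerate}

Finally, given $\N\subseteq\M$, put $\Cc:=\N'\cap\M$. The supremum $p_0$ of the $\tau$-finite projections of $\Cc$ is central in $\Cc$, and $\tau$ is semifinite on $p_0\Cc$. Let $E(x)$ be the $\tau$-preserving conditional expectation of $p_0xp_0$ onto $p_0\Cc$. Then $E$ is a normal completely positive $\Cc$-bimodule map, $E(\one)=p_0$ and $E(\K)\subseteq\K$.

On $L_2$, the map $E$ is the orthogonal projection onto the vectors commuting with $\N$. By the usual minimal norm argument, for finitely many $x\in L_2$ and $\eps>0$ there is one finitely supported probability measure $\nu$ on $U(\N)$ with
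\begin{equation}\label{average}
\Big\|\int u^*xu\,d\nu(u)-E(x)\Big\|_2<\eps
\end{equation}
for all of them. We equip $M_2(\M)$ with the trace $\Tr\otimes\tau$ and embed $\N$ diagonally. The corresponding map $E$ acts entrywise.

\section{The proof of Theorem \ref{main}}

The proof is divided into lemmas. Lemmas \ref{linear}--\ref{infinite} lead to the commutator estimate, and Lemmas \ref{outer}--\ref{cases} produce non-inner derivations.

Averaging over $U(\N)$ destroys information about individual singular values. The first lemma avoids this by replacing $a$, at each scale, with a contraction of mean zero. The fixed point equation in its proof is modelled on Maronna's estimators of scatter \cite{Ma} and on the operator means of P\'alfia \cite{Pa}.

\begin{lemma}\label{linear}
Let $\N\subseteq\M$ be arbitrary and let $a\in\K$. There exist $b\in\Cc\cap\K$, a set $J$ of nonnegative integers and self-adjoint contractions $Y_k\in M_2(\K)$, $k\in J$, with the following properties. If $k\notin J$, then $\mu(10\cdot2^k;a-b)=0$. If $k\in J$, then
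\begin{equation}\label{Yk}
E(Y_k)=0,\qquad\mu(2^k;Y_k)>1/2,
\end{equation}
and for all $u\in U(\N)$ and $t>0$
\begin{equation}\label{transfer}
\mu(10\cdot2^k;a-b)\,\mu(2t;[Y_k,u])\leq80\,\mu(t;[a,u]).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a fixed point.} For $\lambda>0$ put
\[
G(x)=\begin{pmatrix}\one&x\\0&\lambda\one\end{pmatrix},\qquad h(x)=G(x)^*G(x),\qquad h=h(a),\qquad D=h(0).
\]
Then $h$ is positive, invertible and increasing in $\lambda$, and $h-D\in M_2(\K)$. Let $h\,!\,Z=2(h^{-1}+Z^{-1})^{-1}$ be the harmonic mean. For positive invertible $Z\in M_2(\Cc)$ set
\[
\Phi(Z)=E(h\,!\,Z)+(\one-p_0)D.
\]
This is increasing both in $Z$ and in $\lambda$. Also set
\[
Z_+=E(h)+(\one-p_0)D,\qquad Z_-=\big(E(h^{-1})+(\one-p_0)D^{-1}\big)^{-1}.
\]
Since $h\,!\,Z\leq(h+Z)/2$, we have $\Phi(Z_+)\leq Z_+$. Choi's inequality $E(X^{-1})\geq E(X)^{-1}$, with the inverse taken in $M_2(p_0\Cc)$, gives $Z_-\leq Z_+$ for $X=h^{-1}$. For $X=(h^{-1}+Z_-^{-1})/2$ it gives $Z_-\leq\Phi(Z_-)$.

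Hence $\Phi^n(Z_+)$ decreases to some $Z_\lambda\geq Z_-$, and $\Phi(Z_\lambda)=Z_\lambda$ because $E$ is normal. By construction $Z_\lambda$ is increasing in $\lambda$. Since $Z_\pm-D\in M_2(\K)$, also $Z_\lambda-D\in M_2(\K)$. Define
\[
W=Z_\lambda^{-1/2}hZ_\lambda^{-1/2},\qquad f(s)=\frac{s-1}{s+1},\qquad Y(\lambda)=f(W).
\]
Then $Y(\lambda)$ is a self-adjoint contraction in $M_2(\K)$. As
\[
Y(\lambda)=Z_\lambda^{-1/2}(h\,!\,Z_\lambda)Z_\lambda^{-1/2}-\one,\qquad E(h\,!\,Z_\lambda)=p_0Z_\lambda,
\]
we have $E(Y(\lambda))=0$.

\emph{Step 2: commutators.} We claim that
\begin{equation}\label{lip}
\lambda\,\mu(2t;[Y(\lambda),u])\leq\mu(t;[a,u]),\qquad u\in U(\N).
\end{equation}
Write the right-hand side as $\eps\lambda$, and write $uau^*=a+x+y$ with $\|x\|\leq\eps\lambda$ and $\rk y\leq t$. Since
\[
G(a+x)=\begin{pmatrix}\one&x/\lambda\\0&\one\end{pmatrix}G(a),
\]
we have $(1+\eps)^{-2}h\leq h(a+x)\leq(1+\eps)^2h$. Put $W'=Z_\lambda^{-1/2}h(a+x)Z_\lambda^{-1/2}$. The function $f$ is operator monotone and $sf'(s)\leq1/2$, so
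\[
\|f(W')-f(W)\|\leq\log(1+\eps)\leq\eps.
\]
Further, $uhu^*-h(a+x)$ has rank at most $2t$, and $u$ commutes with $Z_\lambda$. Thus $\rk(uWu^*-W')\leq2t$. By the resolvent identity $\rk(uf(W)u^*-f(W'))\leq2t$, and \eqref{lip} follows.

\emph{Step 3: one scale.} For large $\lambda$ the operator $h$ lies between $3^{-1/2}D$ and $3^{1/2}D$. Then so do $Z_\pm$ and $Z_\lambda$, whence $1/3\leq W\leq3$ and $\|Y(\lambda)\|\leq1/2$. So the numbers
\[
\lambda_k:=\inf\{\lambda>0:\ \mu(2^k;Y(\lambda))\leq1/2\},\qquad k\geq0,
\]
are finite. They decrease to $0$, because every $Y(\lambda)$ is compact. We claim that there are $b_k\in\Cc$ with
\begin{equation}\label{onescale}
\mu(2^{k+1};a-b_k)\leq4\lambda_k.
\end{equation}

Suppose that $\mu(2^k;Y(\lambda))\leq1/2$ and write $Z=Z_\lambda$, $G=G(a)$. The spectral projection of $W$ for the complement of $[1/3,3]$ has trace at most $2^k$. The operator $X=(G^*)^{-1}ZG^{-1}$ is unitarily equivalent to $Z^{1/2}h^{-1}Z^{1/2}=W^{-1}$, so $\mu(2^k;X-\frac53\one)\leq\frac43$. From $Z=G^*XG$ we get $Z_{11}=X_{11}$ and $Z_{12}=X_{11}a+\lambda X_{12}$. Therefore
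\begin{equation}\label{entries}
\mu(2^k;Z_{11}-\tfrac53\one)\leq\tfrac43,\qquad\mu(2^k;Z_{12}-Z_{11}a)\leq\tfrac43\lambda.
\end{equation}
Let $\lambda$ tend to $\lambda_k$ along a non-increasing sequence of such values. By monotonicity, $Z_\lambda$ converges strongly to a positive $Z\in M_2(\Cc)$. By \eqref{lsc}, this $Z$ satisfies \eqref{entries} with $\lambda=\lambda_k$, even if $\lambda_k=0$.

The projection $p=e^{Z_{11}}[0,1/3)$ has trace at most $2^k$. Let $c\in\Cc$ be the inverse of $Z_{11}$ on $\one-p$, so that $\|c\|\leq3$, and let $b_k=cZ_{12}$. Then $a-b_k=pa-c(Z_{12}-Z_{11}a)$, which gives \eqref{onescale}.

\emph{Step 4: all scales.} Put $k_0=0$. As long as $\lambda_{k_n}>0$, let $k_{n+1}$ be the least $k$ with $\lambda_k\leq\lambda_{k_n}/2$. Write $\alpha_n=4\lambda_{k_n}$ and $s_n=2^{k_n+1}$. By \eqref{onescale},
\[
b_{k_{n+1}}-b_{k_n}=x_n+y_n,\quad x_n,y_n\in\Cc,\quad\|x_n\|\leq2\alpha_n,\quad\rk y_n\leq2s_{n+1}.
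\]
Set $b=b_0+\sum_nx_n\in\Cc$. Then
\[
b-b_{k_n}=\sum_{m\geq n}x_m-\sum_{m<n}y_m,
\]
where the first sum has norm at most $4\alpha_n$ and the second has rank at most $4s_n$. Hence $\mu(5s_n;a-b)\leq5\alpha_n$.

Given $k$, take the last $n$ with $k_n\leq k$. Then $\lambda_{k_n}\leq2\lambda_k$, so
\[
\mu(10\cdot2^k;a-b)\leq40\lambda_k.
\]
In particular $b\in\K$. It remains to put $J=\{k:\lambda_k>0\}$ and $Y_k=Y(\lambda_k/2)$, and to use \eqref{lip}.
\end{proof}

We now need finitely many unitaries which fail to commute with all the $Y_k$ at once. They will be chosen on one central summand of $\N$ after another. The next lemma ensures that later choices cannot undo earlier ones.

\begin{lemma}\label{hilbert}
Let $A$ be a contraction on a real Hilbert space $H=\bigoplus_{i\geq1}H_i$. For $\xi=\sum_i\xi_i\in H$ there are vectors $\theta_i\in H_i$ with $\|\theta_i\|\leq2$, where $\theta_i$ is a Borel function of $\xi_1,\dots,\xi_{i-1}$, such that
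\[
\|\xi\|^2+\|A\xi\|^2\geq\sum_i\Big(\|\xi_i\|^2+\tfrac12\|A\xi_i\|^2-\langle\xi_i,\theta_i\rangle^2\Big)
\]
and every term of the sum is nonnegative.
\end{lemma}

\begin{proof}
Put $Q(\xi)=\|\xi\|^2+\|A\xi\|^2$ and $Q_0(\xi)=\|\xi\|^2+\frac12\|A\xi\|^2$. Let $P_i$ be the $Q$-orthogonal projection with kernel $H_{>i}=\bigoplus_{j>i}H_j$. These projections increase and $P_0=0$, so
\[
Q(\xi)\geq\sum_iQ(P_i\xi-P_{i-1}\xi).
\]
The vector $P_i\xi$ depends only on $\xi_1,\dots,\xi_i$, and these are its first $i$ coordinates. Let $\eta_i$ be the $i$-th coordinate of $P_{i-1}\xi$. Then $P_i\xi-P_{i-1}\xi=\alpha+\zeta$ with $\alpha=\xi_i-\eta_i$ and $\zeta\in H_{>i}$, and
\[
Q(\alpha+\zeta)\geq\|\alpha\|^2+\|A\zeta\|^2+\|A\alpha+A\zeta\|^2\geq Q_0(\alpha).
\]
If $\eta_i=0$, put $\theta_i=0$. Otherwise let $\theta_i$ represent the functional $Q_0(\cdot,\eta_i)/Q_0(\eta_i)^{1/2}$ on $H_i$, whose norm is at most $\sqrt{3/2}$. Then $Q_0(\xi_i)-\langle\xi_i,\theta_i\rangle^2$ is the squared $Q_0$-distance from $\xi_i$ to $\mathbb R\eta_i$. It therefore lies between $0$ and $Q_0(\alpha)$.
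\end{proof}

The following is a weak form of Popa's asymptotic freeness (compare \cite{Po2}). It has a short direct proof.

\begin{lemma}\label{diffuse}
Suppose that $\tau(\one)<\infty$ and that $\N$ is a $II_1$-factor or has diffuse center. Let finitely many $x_l,y_l\in\M$ with $E(x_l)=0$ and $w_l\in L_1(\M,\tau)$ be given. For every $\eps>0$ there is $v\in U(\N)$ with $|\tau(v^*x_lvy_l)|<\eps$ and $|\tau(vw_l)|<\eps$ for all $l$.
\end{lemma}

\begin{proof}
We may assume that $\tau(\one)=1$ and that the $w_l$ are bounded. Fix $n$. If the center is diffuse, let $p_1,\dots,p_n$ be a central partition of unity with $\tau(p_j)=1/n$, and put $\N_1=\N$ and $V=\one$. If $\N$ is a factor, write $\N=M_n(\mathbb C)\otimes\N_1$, let the $p_j$ be the diagonal matrix units, and let $V$ be Haar distributed in $U(n)$.

In both cases $x_l'=\mathbb E(V^*x_lV)$ has expectation $E(x_l)=0$ onto $\N_1'\cap\M$. By \eqref{average} there is a finitely supported measure $\nu$ on $U(\N_1)$ with $\|\int u^*x_l'u\,d\nu\|_2<1/n$ for all $l$. We may take it invariant under $u\mapsto-u$.

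Let $u_1,\dots,u_n$ have law $\nu$ and be independent of each other and of $V$. Put $v=V\sum_jp_ju_j$. Then
\[
\mathbb Ev=0,\qquad\mathbb E(v^*x_lv)=\sum_jp_j\Big(\int u^*x_l'u\,d\nu\Big)p_j.
\]
So the random variables $\tau(v^*x_lvy_l)$ and $\tau(vw_l)$ have means $O(1/n)$. Changing one $u_j$ changes them by $O(1/n)$, and they are $O(n^{-1/2})$-Lipschitz in $V$ for the Hilbert--Schmidt metric. By the Efron--Stein inequality and (C), their variances are $O(1/n)$. All these constants depend only on the norms of $x_l,y_l,w_l$. For large $n$, Chebyshev's inequality gives the required $v$.
\end{proof}

\begin{lemma}\label{finite}
Suppose that $\N$ is finite, that $\tau$ is semifinite on $\N$, and that either
\begin{enumerate}[label={(\alph*).}]
\item $\N=\N_0$, or
\item $\N_0=0$ and \eqref{growth} holds for all $i$.
\end{enumerate}
Then assertion (iii) of Theorem \ref{main} holds for $\N\subseteq\M$.
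\end{lemma}

\begin{proof}
Let $a\in\K$ and take $b,J,Y_k$ from Lemma \ref{linear}. We shall find $u_1,\dots,u_r\in U(\N)$, with $r$ independent of $a$, such that
\begin{equation}\label{goal}
\max_j\mu(2^{k-8};[Y_k,u_j])\geq1/8\quad\text{for all }k\in J,\ k\geq40.
\end{equation}
Then \eqref{transfer} gives
\[
\mu(10\cdot2^k;a-b)\leq640\max_j\mu(2^{k-9};[a,u_j]),\qquad k\geq40.
\]
Choosing $k$ with $t\leq2^{k-40}<2t$, we obtain \eqref{estimate} with $C=2^{45}$.

From now on we write $(\M,\tau)$ for $(M_2(\M),\Tr\otimes\tau)$, which only changes $\gamma$, and $k$ runs over the indices in \eqref{goal}.

The center-valued trace of a $\tau$-finite projection of $\N$ has finite trace, by Dixmier's averaging theorem. So $\tau$ is semifinite on the center of $\N$. In case (a) we can therefore write $\one=\sum_{i\geq1}z_i$ with $\tau$-finite central projections $z_i$ such that each $\N z_i$ is a $II_1$-factor or has diffuse center. In case (b) the $z_i$ are already given.

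Put $e_k=e^{|Y_k|}(1/2,\infty)$ and $R_k=\tau(e_k)$. By \eqref{Yk}, $2^k<R_k<\infty$. The weights $\omega_{ki}=\tau(z_ie_k)/R_k$ satisfy
\[
\sum_i\omega_{ki}=1,\qquad\omega_{ki}\leq2^{-k}\tau(z_i).
\]
For each $k$ we apply Lemma \ref{hilbert} to $H=(L_2(\M,\tau)e_k)^r$ and $H_i=z_iH$, with
\[
\langle\zeta,\zeta'\rangle=\frac1{rR_k}\sum_{j=1}^r\operatorname{Re}\tau(\zeta_j^*\zeta_j'),\qquad A\zeta=\tfrac12(Y_k\zeta-\zeta Y_k).
\]
Let $F_k(\zeta)=\langle Y_k\zeta,\zeta Y_k\rangle$. Since $\|\zeta Y_k\|\geq\|\zeta\|/2$ on $H$,
\begin{equation}\label{Alower}
\|A\zeta\|^2\geq\tfrac1{16}\|\zeta\|^2-\tfrac12F_k(\zeta).
\end{equation}

We shall choose $v_i\in U(\N z_i)^r$ and put $u=(u_1,\dots,u_r)=\sum_iv_i$. The vector $\xi=ue_k$ has norm one and coordinates $\xi_i=v_ie_k$, where
\begin{equation}\label{Fk}
\|\xi_i\|^2=\omega_{ki},\qquad F_k(\xi_i)=\frac1{rR_k}\sum_{j=1}^r\tau(v_{ij}^*Y_kv_{ij}Y_ke_k).
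\end{equation}
Let $\theta_{ki}$ be the vectors given by Lemma \ref{hilbert}. They depend only on $v_1,\dots,v_{i-1}$. Call $i$ \emph{good for $k$} if
\[
|F_k(v_ie_k)|\leq\omega_{ki}/32\quad\text{and}\quad\langle v_ie_k,\theta_{ki}\rangle^2\leq\omega_{ki}/128,
\]
and \emph{bad} otherwise. It suffices to arrange that
\begin{equation}\label{bad}
\sum_{i\text{ bad for }k}\omega_{ki}\leq1/130\quad\text{for every }k.
\end{equation}
Indeed, by \eqref{Alower} a good $i$ contributes at least $\frac{65}{64}\omega_{ki}$ to the sum in Lemma \ref{hilbert}. So \eqref{bad} gives $1+\|A\xi\|^2\geq\frac{65}{64}\cdot\frac{129}{130}=1+\frac1{128}$. Hence for some $j$ the element $x=[Y_k,u_j]e_k$ has $\|x\|_2^2\geq R_k/32$. As $\|x\|\leq2$ and $\rk x\leq R_k$,
\begin{equation}\label{L2mu}
R_k/32\leq\|x\|_2^2\leq R_k/64+R_k\,\mu(R_k/256;x)^2,
\end{equation}
which implies \eqref{goal}.

(a). Take $r=1$. For each $i$, only finitely many $k$ satisfy $\omega_{ki}>2^{-i}/130$. We have $E(z_iY_kz_i)=0$. So by \eqref{Fk} and Lemma \ref{diffuse}, applied to $\N z_i\subseteq z_i\M z_i$, we can choose $v_1,v_2,\dots$ in turn so that $i$ is good for all these $k$. This gives \eqref{bad}.

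(b). Fix $v_1,\dots,v_{i-1}$ and let $v$ be Haar distributed in $U(\N z_i)^r=U(n_i)^r$. The map $v\mapsto ve_k\in H$ is $(\omega_{ki}/r)^{1/2}$-Lipschitz. Hence $F_k(ve_k)$ and $\langle ve_k,\theta_{ki}\rangle$ are Lipschitz with constants $2\omega_{ki}r^{-1/2}$ and $2(\omega_{ki}/r)^{1/2}$. Both have mean zero, the first because $E(z_iY_kz_i)=0$. By (C), the probability that $i$ is bad for $k$ is at most $4\exp(-rn_i/10^5)$.

Call $k$ \emph{heavy for $i$} if $2^{k/2}<\tau(z_i)$. By \eqref{growth} there are at most $e^{\gamma'n_i}$ such $k$, where $\gamma'>0$ depends only on $\gamma$. Fix $r$ so that
\[
4\exp(\gamma'n-rn/10^5)\leq10^{-3}\quad\text{for all }n\geq1.
\]
Choose $v_1,v_2,\dots$ in turn at random. Given the past, let $v_i$ have the Haar law conditioned on the event that $i$ is good for all $k$ heavy for $i$. This event has probability at least $1-10^{-3}$.

Let $\chi_{ki}$ be the indicator that $i$ is bad for $k$, and let $\pi_{ki}$ be its conditional mean given $v_1,\dots,v_{i-1}$. Then $\pi_{ki}\leq1/500$. If $k$ is heavy for $i$, then $\chi_{ki}=\pi_{ki}=0$. Otherwise $\omega_{ki}\leq2^{-k/2}$. Since martingale differences are orthogonal,
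\[
\mathbb E\Big(\sum_i\omega_{ki}(\chi_{ki}-\pi_{ki})\Big)^2\leq2^{-k/2}.
\]
As $1/200+1/500<1/130$, the inequality in \eqref{bad} fails for a given $k$ with probability at most $200^2\,2^{-k/2}$. The sum of these numbers over $k\geq40$ is less than one, so \eqref{bad} holds for some choice of the $v_i$.
\end{proof}

\begin{lemma}\label{infinite}
If $\N$ is properly infinite and $\tau$ is semifinite on $\N$, then assertion (iii) of Theorem \ref{main} holds with $b=0$.
\end{lemma}

\begin{proof}
Let $a\in\K$. Write $\one=\sum_{n\geq1}p_n$ with $\tau$-finite projections $p_n\in\N$, and put $P_n=p_1+\dots+p_n$, $P_0=0$. For $n\geq0$ choose $\eps_n>0$ such that
\[
2\eps_n\leq\mu(2t;a)\quad\text{whenever }1\leq t\leq\tau(P_{n+1})+1\text{ and }3t<\rk a.
\]
Take isometries $s_{nm}\in\N$, $n,m\geq1$, with pairwise orthogonal ranges. Since $a$ is a norm limit of elements of $L_2$, we have $\|as_{nm}p_n\|_2\to0$ as $m\to\infty$. So we can choose $m(n)$ such that the isometry $s=\sum_ns_{n,m(n)}p_n$ satisfies $\|as(\one-P_n)\|_2\leq\eps_n$ for all $n\geq0$.

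Let $t\geq1$ with $\mu(3t;a)>0$, and take the largest $n$ with $\tau(P_n)\leq t-1$. Then
\[
\mu(t;as)\leq\mu(1;as(\one-P_n))\leq\eps_n\leq\tfrac12\mu(2t;a).
\]
On the other hand, $\mu(2t;a)=\mu(2t;sa)\leq\mu(t;as)+\mu(t;[a,s])$. Hence $\mu(3t;a)\leq2\mu(t;[a,s])$ for all $t\geq1$. Finally, $s$ is a linear combination of four unitaries of $\N$ with coefficients of modulus $1/2$.
\end{proof}

We turn to non-inner derivations. Until the end of Lemma \ref{cases}, $\M$ is a factor of type $I_\infty$, $II_\infty$ or $II_1$. The last case is needed for Corollary \ref{cindex}. Call $t\in(0,\infty)$ \emph{$L$-remote} if $t\geq L$ when $\M$ is infinite, and if $t\leq1/L$ when $\M$ is of type $II_1$.

\begin{definition}
A \emph{test pair} $(f,t)$ consists of $t>0$ and $f\in\M\cap L_1$ such that $\|f\|\leq2$ and $\|[f,v]\|_{(t)}\geq1/2$ for some $v\in U(\N)$. Its \emph{size} is $\max\{t,\|f\|_1\}$.

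An \emph{$\eps$-chain} is a finite sequence of test pairs $(f_j,t_j)$ whose sizes $s_j$ satisfy $s_j\leq\eps^2t_{j+1}$. It is \emph{$L$-remote} if all $t_j$ and $s_j$ are. It \emph{fits} $u\in U(\N)^r$ if for some $j$ we have $\|[f_j,u_l]\|_{(t_j)}\leq\eps$ for $l=1,\dots,r$.

We say that $\N$ \emph{has enough chains} if, for all $r\in\mathbb N$ and $0<\eps\leq1/2$, the set $U(\N)^r$ is covered by countably many sets $O$ with the following property: for every $L$ there is an $L$-remote $\eps$-chain which fits all elements of $O$.
\end{definition}

Sums of almost central operators were used in \cite{HPP} to obtain non-inner derivations into bimodules of a different kind. Here the summands are placed at separate scales of the singular value function.

\begin{lemma}\label{outer}
Suppose that $\N$ has enough chains. If $\M$ is infinite, there are $a\in\K$ and a fully symmetric Banach ideal $I\subseteq\K$ such that $\delta_a$ is a non-inner derivation from $\N$ into $I$. If $\M$ is of type $II_1$, the same holds with $a\in L_1$ and a fully symmetric Banach space $I\subseteq L_1$.
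\end{lemma}

\begin{proof}
List all the sets $O$ that occur for the parameters $(r,2^{-r})$, $r\geq1$, and choose a chain for each of them in turn. Place each new chain to the right of the previous ones if $\M$ is infinite, and to the left otherwise. We get test pairs $(f_k,t_k)$ with sizes $s_k$, indexed by the positive or by the negative integers, respectively.

Let $\eps_k$ be the parameter of the chain containing the $k$-th pair. Taking each chain sufficiently remote, we have
\[
\beta_k:=(s_k/t_{k+1})^{1/2}\leq\min\{\eps_k,\eps_{k+1}\}\leq1/2.
\]
Choose $\lambda_k>0$ with $\lambda_{k+1}=\beta_k\lambda_k$. Then $\lambda_ks_k=\beta_k\lambda_{k+1}t_{k+1}$, and so
\[
\sum_{j<k}\lambda_j\|f_j\|_1\leq2\eps_k\lambda_kt_k,\qquad\sum_{j>k}\lambda_j\|f_j\|\leq4\eps_k\lambda_k.
\]
Thus $a=\sum_k\lambda_kf_k$ converges in $\K$, respectively in $L_1$. Put $\rho_k(x)=\lambda_k^{-1}\|x\|_{(t_k)}$. By \eqref{kyfan},
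\begin{equation}\label{isolated}
\rho_k(a-\lambda_kf_k)\leq6\eps_k,\qquad\rho_k(a)\leq5.
\end{equation}

For a finite set $F\subseteq U(\N)$ and $\eps>0$ consider
\[
\{k:\ \eps_k\leq\eps\ \text{ and }\ \|[f_k,u]\|_{(t_k)}\leq\eps\text{ for all }u\in F\}.
\]
This set is nonempty, since $F$ can be listed as an $r$-tuple with $r$ arbitrarily large. These sets therefore generate a filter $\mathfrak F$. Let $I$ consist of all $x\in\M$, respectively $x\in L_1$, with
\[
\sup_k\rho_k(x)<\infty,\qquad\lim_{\mathfrak F}\rho_k(x)=0.
\]
Norm $I$ by the maximum of $\sup_k\rho_k(x)$ and $\|x\|$, respectively $\|x\|_1$. Then $I$ is complete and fully symmetric. In the infinite case $I\subseteq\K$, because $\lambda_k\to0$.

By \eqref{isolated}, $[a,u]\in I$ for every $u\in U(\N)$, so $\delta_a(\N)\subseteq I$. Suppose that $\delta_a=\delta_c$ on $\N$ with $c\in I$. If $v_k$ is the unitary belonging to the $k$-th test pair, then
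\[
2\rho_k(c)\geq\rho_k([a,v_k])\geq1/2-12\eps_k.
\]
Taking the limit along $\mathfrak F$ gives a contradiction.
\end{proof}

To build chains we need projections at remote scales whose states on $\N$ are controlled by one normal state.

\begin{lemma}\label{spread}
Let $0\neq p\in\N$ be a projection and $\varphi$ a normal state on $p\N p$. Assume that either
\begin{enumerate}[label={(\alph*).}]
\item $p\N p$ has no nonzero $\tau$-finite projection, or
\item $\N\subseteq\M$ are $II_1$-factors, $[\M:\N]=\infty$ and $\varphi=\tau/\tau(p)$.
\end{enumerate}
Then for all $S\geq2$ and $\sigma,L>0$ there are finitely many projections $q_j\leq p$ in $\M$ with $L$-remote traces, such that $\tau(q_{j+1})\geq S\tau(q_j)$ and
\begin{equation}\label{minstate}
\min_j\frac{\tau(q_jx)}{\tau(q_j)}\leq5S\,(\varphi(x)+\sigma\|x\|),\qquad0\leq x\in p\N p.
\end{equation}
\end{lemma}

\begin{proof}
We first find a positive $y\in L_1(p\M p)$ with $\tau(y)=1$ such that
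\begin{equation}\label{density}
\tau(yx)\leq\varphi(x)+\sigma\|x\|\quad(0\leq x\in p\N p),\qquad\int_\Sigma\tau(e_s)\,ds\geq\frac12.
\end{equation}
Here $e_s=e^y(s,\infty)$, and $\Sigma$ is the set of $s>0$ for which $\tau(e_s)$ is $L$-remote.

(a). Consider the convex set of all $y\in p\M p$ with $0\leq y\leq(2L)^{-1}p$ and $\tau(y)=1$. Every nonzero spectral projection of a self-adjoint $x\in p\N p$ has infinite trace. So the supremum of $\tau(yx)$ over this set is the maximum of the spectrum of $x$, which is at least $\varphi(x)$. By the Hahn--Banach theorem, some $\tau(y\,\cdot)$ is within $\sigma$ of $\varphi$ in $(p\N p)_*$. The points $s\notin\Sigma$ contribute at most $L\|y\|\leq1/2$ to $\int\tau(e_s)\,ds=1$. This gives \eqref{density}.

(b). Let $\tau(\one)=1$ and let $E_\N$ be the trace-preserving expectation onto $\N$. For every nonzero projection $p'\in\N$ and $c>0$ there is a nonzero projection $q\leq p'$ with $E_\N(q)\leq cp'$. Indeed, $p'\N p'\subseteq p'\M p'$ has infinite index. So by the Pimsner--Popa theorem \cite[Theorem 2.2]{PP} there is a positive $x\in p'\M p'$ for which $E_\N(x)\geq cx$ fails. For small $\eta>0$ put $d=E_\N(x)+\eta\one$ and $x'=d^{-1/2}xd^{-1/2}$. Then $\|x'\|>1/c$ and $E_\N(x')\leq p'$, and we take $q=e^{x'}(1/c,\infty)\leq cx'$.

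Now take a maximal family of nonzero projections $q_\alpha\leq p$, with repetitions allowed, such that $L\sum_\alpha E_\N(q_\alpha)\leq p$. By the preceding paragraph, equality holds. Then $y=L\tau(p)^{-1}\sum_\alpha q_\alpha$ has $E_\N(y)=p/\tau(p)$ and $\rk y\leq1/L$, so \eqref{density} holds.

In both cases, let $\Sigma_j=\{s\in\Sigma:\ S^j\leq\tau(e_s)<S^{j+1}\}$, $j\in\mathbb Z$. Select finitely many nonempty $\Sigma_j$, with indices of the same parity, over whose union the integral of $\tau(e_s)$ is at least $1/5$. For these put $q_j=\bigwedge_{s\in\Sigma_j}e_s$. Since the $e_s$ are nested, $\tau(q_j)$ is $L$-remote and lies in $[S^j,S^{j+1})$. So consecutive traces differ by a factor of at least $S$. If $m$ is the minimum in \eqref{minstate}, then
\[
\tau(yx)=\int_0^\infty\tau(e_sx)\,ds\geq\sum_j\int_{\Sigma_j}m\,\tau(q_j)\,ds\geq\frac m{5S}.
\]
It remains to renumber the $q_j$.
\end{proof}

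The next lemma is a quantitative version of the construction of quasicentral approximate units \cite{Ar}. Given $r$ and $\eps$, fix $0<\eta<1/2$ with $\log(4r)\leq\frac\eps2\log(1+1/\eta)$. For $u\in U(\N)^r$ and a $\tau$-finite projection $q\in\M$ put
\[
h(u,q)=\sum_{w}(4r)^{-|w|}\,w(u)\,q\,w(u)^*,\qquad f(u,q)=\frac{\log(\one+h(u,q)/\eta)}{\log(1+1/\eta)}.
\]
Here $w$ runs over the free group on $r$ generators and $|w|$ is the word length, so that $\sum_w(4r)^{-|w|}\leq2$. For $u,u'\in U(\N)^r$ let
\[
\Delta(u,u')=\sum_w(4r)^{-|w|}\,|w(u)-w(u')|^2\in\N,\qquad\|\Delta(u,u')\|\leq8.
\]

\begin{lemma}\label{quasi}
The element $f=f(u,q)$ satisfies $\|[f,u_l]\|\leq\eps/2$ for $l\leq r$, and
\begin{gather}
q\leq f\leq2\cdot\one,\qquad\tau(f)\leq2\tau(q)/\eta,\label{shape}\\
\|f(u,q)-f(u',q)\|_2\leq3\eta^{-1}\tau(q\Delta(u,u'))^{1/2}.\label{stable}
\end{gather}
If $q\neq0$ lies under one of $m\geq4/\eta$ orthogonal equivalent projections of $\N$, then $(f,\tau(q))$ is a test pair for every $f$ satisfying \eqref{shape}.
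\end{lemma}

\begin{proof}
The function $g(s)=\log(1+s/\eta)/\log(1+1/\eta)$ is operator monotone, concave and $\eta^{-1}$-Lipschitz, with $g(0)=0$ and $g(1)=1$. Moreover, $g(4rs)\leq g(s)+\eps/2$. For $h=h(u,q)$ we have
\[
q\leq h\leq2\cdot\one,\qquad\tau(h)\leq2\tau(q),\qquad(4r)^{-1}h\leq u_lhu_l^*\leq4rh.
\]
This gives \eqref{shape} and the bound on the commutators. By the Cauchy--Schwarz inequality,
\begin{align*}
\|h(u,q)-h(u',q)\|_2&\leq2\sum_w(4r)^{-|w|}\|(w(u)-w(u'))q\|_2\\
&\leq3\,\tau(q\Delta(u,u'))^{1/2}.
\end{align*}
Lipschitz functions of self-adjoint operators are Lipschitz in $\|\cdot\|_2$ with the same constant, so \eqref{stable} follows.

For the last claim, take unitaries $v_1,\dots,v_m\in\N$ such that the projections $v_iqv_i^*$ are orthogonal. One of them, $v$, satisfies $\tau(fvqv^*)\leq\tau(f)/m\leq\tau(q)/2$. Then $\tau(q(f-v^*fv))\geq\tau(q)/2$, and \eqref{kyfan} applies.
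\end{proof}

\begin{lemma}\label{cases}
Suppose that $\M$ is infinite and condition (iv) of Theorem \ref{main} fails, or that $\N\subseteq\M$ are $II_1$-factors with infinite index. Then $\N$ has enough chains.
\end{lemma}

\begin{proof}
If $\tau$ is not semifinite on $\N_0$, then $\N_0$ has a nonzero direct summand without nonzero $\tau$-finite projections. According to whether or not it has a finite type I part, we are in Case 2 or Case 1 below. If no $\gamma$ as in (iv) exists, then $(\log\log m_i)/n_i\to\infty$ along a sequence of distinct indices, where $m_i=\infty$ is allowed. Passing to a subsequence, we are in Case 3 or Case 4.

Fix $r$ and $\eps$, take $\eta$ as above, and fix an integer $S\geq2/(\eta\eps^2)$. Every test pair $(f,t)$ below has size at most $2t/\eta$. So such pairs form an $\eps$-chain as soon as $t_{j+1}\geq St_j$, and it is enough to make the $t_j$ arbitrarily remote.

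\emph{Case 1: $\N$ is a subfactor of infinite index, or has a nonzero direct summand with no finite type I part and no nonzero $\tau$-finite projection.}
Choose $m\geq4/\eta$ nonzero orthogonal equivalent projections in this algebra. Let $p$ be one of them, and take $\varphi$ as in Lemma \ref{spread}. Fix $\sigma>0$ with $3\eta^{-1}(45S\sigma)^{1/2}\leq\eps/4$. As $u'$ runs over a countable strongly dense subset of $U(\N)^r$, the sets
\[
O=\{u:\ \varphi(p\Delta(u,u')p)<\sigma\}
\]
cover $U(\N)^r$.

Take $q_j$ from Lemma \ref{spread} and put $t_j=\tau(q_j)$. By Lemma \ref{quasi}, the pairs $(f(u',q_j),t_j)$ form an $\eps$-chain. Let $u\in O$. By \eqref{minstate}, $\tau(q_j\Delta(u,u'))\leq45S\sigma t_j$ for some $j$. By \eqref{kyfan} and \eqref{stable},
\[
\|f(u,q_j)-f(u',q_j)\|_{(t_j)}\leq\eps/4.
\]
Since $\|[f(u,q_j),u_l]\|\leq\eps/2$, the chain fits $u$.

\emph{Case 2: $\N$ has a direct summand $\N z=M_n(\mathbb C)\otimes\mathcal A$, $\mathcal A=L_\infty(0,1)$, with no nonzero $\tau$-finite projection.}
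The commutant $\M_1$ of $M_n(\mathbb C)$ in $z\M z$ is a factor containing $\mathcal A$, and $\tau$ is semifinite on it. Regard $u_lz$ as a function $u_l(\cdot)$ with values in $U(n)$. Fix $\sigma>0$ with $20S(1+4r)\sigma\leq\eps^2$.

Let $p\in\mathcal A$ be the indicator of a dyadic interval and $\varphi$ the average over that interval. Let $c$ belong to a countable dense subset of $U(n)^r$. Put
\[
x_u=p\sum_{l=1}^r\|u_l(\cdot)-c_l\|^2\in\mathcal A,\qquad O=\{u:\ \varphi(x_u)<\sigma\}.
\]
By Lebesgue's differentiation theorem these countably many sets cover $U(\N)^r$. Take $q_j\leq p$ from Lemma \ref{spread}, applied to $\mathcal A\subseteq\M_1$, and put $t_j=\tau(q_j)$.

Since $\mathcal A$ is diffuse, there is a self-adjoint unitary $v_j\in\mathcal A$ with $\tau(q_jv_j)=0$. By Dixmier's theorem in the finite factor $q_j\M_1q_j$, there is a unitary $f_j$ of that factor with $\tau(f_j^*v_jf_jv_j)\leq t_j/2$. Then $\tau(f_j^*(f_j-v_jf_jv_j))\geq t_j/2$, so $(f_j,t_j)$ is a test pair, with the unitary $v_j+\one-z$. As $f_j$ commutes with the $c_l$,
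\[
\|[f_j,u_l]\|_2=\|[f_j,u_lz-c_l]\|_2\leq2\tau(q_jx_u)^{1/2}.
\]
By \eqref{minstate} and \eqref{kyfan}, the chain fits every $u\in O$.

\emph{Case 3: $n_i=n$ and $m_i\to\infty$ along a sequence of distinct indices.}
We take $O=U(\N)^r$. By compactness there is $d\geq2$ such that any $d$ points of $U(n)^r$ include two whose coordinates differ by at most $\eps$ in norm. Given an integer $L$, choose $d$ of the summands with $m_i\geq LS^{d^2}$, and let $z$ be the sum of their units. Embed $M_n(\mathbb C)$ diagonally in $\N z$. Its commutant $\M_1$ in $z\M z$ is a factor containing these $z_i$.

Number the pairs $i<i'$ of chosen indices by $j=1,2,\dots$ and put $t_j=nLS^j$. Let $f_j\in\M_1$ be a partial isometry of rank $t_j$ with $f_j^*f_j\leq z_i$ and $f_jf_j^*\leq z_{i'}$. Since $[f_j,\one-2z_i]=-2f_j$, the pair $(f_j,t_j)$ is a test pair. If $u_l^{(i)}\in U(n)$ denotes the $i$-th component of $u_l$, then $[f_j,u_l]=(u_l^{(i)}-u_l^{(i')})f_j$. By the choice of $d$, the chain fits every $u$.

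\emph{Case 4: $n_i\to\infty$ and $(\log\log m_i)/n_i\to\infty$ along a sequence.}
Again $O=U(\N)^r$. Let $\Omega_n$ be the set of $f\in M_n(\mathbb C)$ with $e_{11}\leq f\leq2\cdot\one$ and $\Tr f\leq2/\eta$. Each such $f$ is within $\eps/16$ of a positive matrix of norm at most $2$ and rank at most $d=\lceil32/(\eta\eps)\rceil$. That matrix equals $yy^*$, where $y$ is an $n\times d$ matrix with $\|y\|\leq2$. By the volume estimate in this $2nd$-dimensional real normed space, $\Omega_n$ contains an $\eps/4$-net $\{f^{(j)}\}$ for the operator norm with at most $e^{\beta n}$ elements. Here $\beta$ depends only on $r$ and $\eps$.

Given an integer $L$, choose $i$ such that $n=n_i\geq4/\eta$ and $m_i\geq LS^{\exp(\beta n)}$. Identify $\N z_i$ with $M_n(\mathbb C)$. Its commutant in $z_i\M z_i$ contains projections $g_j$ with $\tau(e_{11}g_j)=t_j:=LS^j$, one for each element of the net. The element $f^{(j)}g_j$ satisfies \eqref{shape} with $q=e_{11}g_j$, so the pairs $(f^{(j)}g_j,t_j)$ form an $\eps$-chain.

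For any $u$, Lemma \ref{quasi} applied in $M_n(\mathbb C)$ gives $f(uz_i,e_{11})\in\Omega_n$. If $f^{(j)}$ is within $\eps/4$ of this matrix, then $\|[f^{(j)}g_j,u_l]\|\leq\eps$ for all $l$. So the chain fits $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iv) follows from Lemmas \ref{outer} and \ref{cases}.

(iv)$\Rightarrow$(iii). Take central projections $c_1+\dots+c_4=\one$ of $\N$ as follows: $\N c_1$ is the sum of the finitely many matrix summands violating \eqref{growth}, $\N c_2$ is the product of the other matrix summands, and $\N c_3$, $\N c_4$ are the finite and properly infinite parts of $\N_0$.

Each inclusion $\N c_i\subseteq c_i\M c_i$ satisfies (iii). For $i\geq2$ this is Lemma \ref{finite} or Lemma \ref{infinite}. For $i=1$, take a finite group $\Gamma$ of unitaries spanning $\N c_1$ and put $b=|\Gamma|^{-1}\sum_{g\in\Gamma}gag^*$, so that $a-b=|\Gamma|^{-1}\sum_g[a,g]g^*$.

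Now let $a\in\K$, let $b_i$ be the element obtained for $c_iac_i$, and put $b=\sum_ib_i$. Then
\[
a-b=\sum_i(c_iac_i-b_i)+\sum_{i\neq j}c_iac_j.
\]
For $u\in U(\N c_i)$ we have $[c_iac_i,u]=c_i[a,u+\one-c_i]c_i$. For $i\neq j$ we have $c_iac_j=\frac12c_i[a,\one-2c_i]c_j$. So each of the sixteen terms satisfies an estimate of the form \eqref{estimate}, and hence so does their sum.

(iii)$\Rightarrow$(ii). Let $I\neq\{0\},\M$ be any ideal and $\delta:\N\to I$ a derivation. By (A) and (B), $\delta=\delta_a$ with $a\in\K$. Take $b$ and $u_j$ from (iii). Since $[a,u_j]\in I$, (A) gives $a-b\in I$, and $\delta=\delta_{a-b}$.

(iv)$\Rightarrow$(i). By the last two steps, only $I=\M$ remains, and here the argument is standard. A derivation $\delta:\N\to\M$ is bounded \cite{Ri}. Write $\one-c_1=\sum_np_n$ with $\tau$-finite projections $p_n\in\N$, and put $P_n=p_1+\dots+p_n$. The algebra generated by $\N c_1$ and the $p_n$ is spanned by an amenable group of unitaries. After subtracting an inner derivation, we may therefore assume that $\delta$ vanishes on this algebra.

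Then $\delta$ maps $P_n\N P_n$ into $P_n\M P_n$. The circumcenter $a_n$ in $L_2$ of $\{\delta(u)u^*:u\in U(P_n\N P_n)\}$ implements $\delta$ on $P_n\N P_n$, and $\|a_n\|\leq\|\delta\|$. A weak$^*$ cluster point $a$ of $(a_n)$ implements $\delta$ on $\N c_1$ and on every $P_n\N P_n$. In particular it commutes with the $P_n$. So the compression of $\delta(x)-[a,x]$ by $c_1+P_n$ vanishes for all $x\in\N$ and all $n$. Hence $\delta=\delta_a$.
\end{proof}

\section{Applications to operator ideals and subfactors}

We begin with the classical setting of \cite{JP,Po1}.

\begin{corollary}\label{cBH}
Let $\N$ be a von Neumann algebra on a separable infinite-dimensional Hilbert space $H$. The equality
\[
\{x\in B(H):\ [x,\N]\subseteq I\}=\N'+I
\]
holds for every ideal $I\subseteq B(H)$ if and only if $\N$ is spatially the direct sum of a finite-dimensional algebra and an algebra $\prod_iB(H_i)\otimes\one_{m_i}$ with $m_i<\infty$ and $m_i\leq\exp\exp(\gamma\dim H_i)$ for some $\gamma>0$. Otherwise it fails for a fully symmetric Banach ideal of compact operators.
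\end{corollary}

\begin{proof}
The trace is semifinite on $\N_0$ exactly when $\N_0$ is a product of type $I_\infty$ factors of finite multiplicity. So the stated condition is (iv). If it holds, apply (i) to $\delta_x$. If it fails, apply Lemmas \ref{cases} and \ref{outer}.
\end{proof}

In particular, an infinite-dimensional abelian algebra has this property exactly when it is atomic and all but finitely many of its atoms have uniformly bounded rank. For a diffuse subalgebra of a $II_\infty$-factor, condition (iv) says that there is a normal $\tau$-preserving conditional expectation onto $\N$.

A $II_1$-factor has no nontrivial ideals. As in \cite{BS1}, their place is taken by the $\M$-bimodules contained in the algebra $S(\M)$ of measurable operators. Examples are the \emph{symmetric operator spaces}, that is, Banach spaces $\mathcal E\subseteq S(\M)$ in which $y\in\mathcal E$ and $\mu(\cdot;x)\leq\mu(\cdot;y)$ imply $x\in\mathcal E$ and $\|x\|_{\mathcal E}\leq\|y\|_{\mathcal E}$.

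\begin{corollary}\label{cindex}
Let $\N\subseteq\M$ be $II_1$-factors with separable preduals. The following are equivalent.
\begin{enumerate}[label={(\roman*).}]
\item For every $\M$-bimodule $\mathcal E\subseteq S(\M)$ and every $a\in S(\M)$ with $[a,\N]\subseteq\mathcal E$, there is $d\in\mathcal E$ with $\delta_a=\delta_d$ on $\N$.
\item Every derivation from $\N$ into a symmetric operator space on $\M$ is inner.
\item $[\M:\N]<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Symmetric operator spaces on $\M$ lie in $L_1(\M,\tau)$, and every derivation from a $C^*$-subalgebra of $\M$ into $L_1(\M,\tau)$ is inner (\cite[Corollary C]{BGM} together with \cite{Ri}). So (i) implies (ii). Lemmas \ref{outer} and \ref{cases} show that (ii) implies (iii).

Assume (iii) and let $\tau(\one)=1$. We may suppose that $\mathcal E\neq0$. Then $\M\subseteq\mathcal E$, because $\M$ is simple. Write $a=a_1+a_2$ with $a_1\in\M$ and $a_2=qa_2q$, where $q$ is a projection with $\tau(q)\leq(2[\M:\N])^{-1}$.

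Let $p\in\N$ be the support of $E_\N(q)$, so that $q\leq p$. The Jones projection $e$ satisfies $eqe=E_\N(q)e$. Comparing ranks in the basic construction, we get $\tau(p)\leq[\M:\N]\tau(q)\leq1/2$. So there is $u\in U(\N)$ with $pup=0$. Then $[u,a_2]p=ua_2$, whence
\[
a=a_1+u^*[u,a]p-u^*[u,a_1]p\in\mathcal E.\qedhere
\]
\end{proof}

Finally, we record what remains true for an arbitrary subalgebra. For the principal ideals $L_{p,\infty}(\M,\tau)\cap\M$, the innerness statement is contained in \cite{GHXZ}.

\begin{corollary}\label{call}
Let $\M$ be as in Theorem \ref{main} and let $\N$ be any $W^*$-subalgebra. For every $a\in\K$ there is $b\in\N'\cap\K$ with
\[
\mu(2^{14}t;a-b)\leq640\sup_{u\in U(\N)}\mu(t;[a,u]),\qquad t\geq1.
\]
Every derivation from $\N$ into a countably generated proper ideal of $\M$ is inner.
\end{corollary}

\begin{proof}
Take $b,J,Y_k$ from Lemma \ref{linear}, and let $e_k,R_k$ be as in the proof of Lemma \ref{finite}. Fix $k\in J$. Approximate $Y_k$ in norm by elements of $L_2$. Since $E(Y_k)=0$, \eqref{average} then gives $u\in U(\N)$ with $(\Tr\otimes\tau)(u^*Y_kuY_ke_k)\leq R_k/16$. Expanding the square, we find
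\[
\|[Y_k,u]e_k\|_2^2\geq R_k/4-R_k/8.
\]
By \eqref{L2mu}, $\mu(2^{k-8};[Y_k,u])\geq1/8$. The estimate now follows from Lemma \ref{linear}, with $k$ chosen so that $t\leq2^{k-9}<2t$.

Let $I\neq\{0\},\M$ be generated by $y_1,y_2,\dots$, and let $\delta:\N\to I$ be a derivation. By (B), $\delta=\delta_a$ with $a\in\K$. Put $\psi_n(t)=n\max_{j\leq n}\mu(t/n;y_j)$. The norm closed sets
\[
\{x\in\N:\ \mu(t;[a,x])\leq\psi_n(t)\text{ for all }t>0\}
\]
cover $\N$. By Baire's theorem one of them contains a closed ball, of radius $\rho>0$ say. Taking differences, we get $\rho\,\mu(2t;[a,u])\leq2\psi_n(t)$ for all $u\in U(\N)$ and $t>0$. The estimate just proved and (A) give $a-b\in I$.
\end{proof}

\end{document}
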